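\documentclass[conference]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\MSO}{\mathrm{MSO}}
\newcommand{\Arb}{\mathcal{A}rb}
\newcommand{\Mon}{\mathcal{M}on}
\newcommand{\BIT}{\mathrm{BIT}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\off}{\mathrm{off}}
\newcommand{\num}[1]{\langle #1\rangle}

\title{The Shoreline of the Crane Beach:\\ Settling the Counting Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A logic on words has the Crane Beach Property (CBP) when its languages with a
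neutral letter are all regular. It was conjectured that this happens exactly
when the logic cannot count beyond a constant. Both implications are refuted
here, for first-order logic with the order and finitely many other numerical
predicates. The conjecture is then replaced by an exact characterization. For
\emph{every} set of predicates containing the order and the monadic
predicates, the CBP fails if and only if the logic can count, along some fixed
infinite word, up to a function that infinitely often reaches an iterated
logarithm. In that case the logic defines addition and multiplication on
infinitely many lengths. The characterization also holds with modular,
majority, or set quantifiers.
\end{abstract}

\section{Introduction}

The classical example of a language outside $\mathrm{AC}^0$ is
\textsc{Parity}~\cite{ajtai,fss}. It has a \emph{neutral letter}: inserting or
erasing $0$'s never changes membership. Such a letter seems to deprive the
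positions of a word of any numerical meaning. As $\mathrm{AC}^0$ is
$\FO[\Arb]$, first-order logic with arbitrary numerical predicates, Lautemann
and Th\'erien expected all the neutral letter languages of this logic to be
regular. This \emph{Crane Beach Conjecture} was refuted by Barrington,
Immerman, Lautemann, Schweikardt, and Th\'erien~\cite{bilst}.

What remained was to find out which logics do have the Crane Beach Property.
Positive answers came one family of predicates at a time: addition
\cite{bilst,ks}, monadic predicates~\cite{bilst,fp}, predicates without the
independence property~\cite{bb,bilst}, and finite-degree predicates~\cite{cp}.
On the negative side, the counterexample of~\cite{bilst} applies to any logic
that can count up to an iterated logarithm. This suggested the following
\emph{counting conjecture}~\cite{bilst,lee}:
\begin{center}
\emph{A logic has the Crane Beach Property if and only if\\ it cannot count
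beyond a constant.}
\end{center}
Cadilhac and Paperman~\cite{cp} verify it for finite-degree predicates and
report that both directions are open. They also raise the question of whether
a first-order logic can count beyond a constant without counting up to
$\log n$.

We show that both directions are false, and we determine what holds instead.
Call a function \emph{fast} if it reaches some iterated logarithm infinitely
often, and \emph{slow} otherwise; $\log^* n$ is slow. For every slow $f$, we
give a first-order logic that counts up to $f$ and has the Crane Beach Property
(Theorem~\ref{thm:slow}). This also answers the question of~\cite{cp}. In the
other direction, we give a first-order logic that defines a nonregular neutral
letter language and cannot count beyond a constant (Theorem~\ref{thm:cube}).
Both logics contain the order, and their predicates do not depend on the
length of the word.

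The second example exploits the fact that letters can help a formula to count
the positions that carry them. We say that a logic \emph{counts along} an
infinite word $g$ if it can compute the number of nonneutral letters whenever
these spell a prefix of $g$. Our main result (Theorem~\ref{thm:main}) is that
these two corrections, on the growth rate and on the letters, are all that is
needed once monadic predicates are available: \emph{such a logic lacks the
Crane Beach Property if and only if it counts along some word up to a fast
function.} Nothing is assumed about the other predicates. For monadic
second-order logic, ordinary counting can be used in this statement.

Behind the characterization lies a gap (Theorem~\ref{thm:arith}). With monadic
predicates, a single nonregular neutral letter language, however sparse or
simple, suffices to define $+$ and $\times$ on infinitely many lengths. Thus
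either such a logic has the Crane Beach Property, or it captures all of uniform
$\mathrm{AC}^0$ on these lengths.

\emph{Structure of the paper.}\quad Section~\ref{sec:prelim} gives the
definitions and the known results that we use. In Section~\ref{sec:arith}, we
extract arithmetic from a nonregular language. The characterization is proved
in Section~\ref{sec:main}. Sections~\ref{sec:slow} and~\ref{sec:cube} contain
the two counterexamples.

\emph{Previous works.}\quad Zetzsche, Kuske, and Lohrey~\cite{zkl} use the
Myhill--Nerode classes of a nonregular language as counter values, and show
that its closure under Boolean operations and rational transductions contains
the arithmetical hierarchy; see~\cite{bksz} for $\omega$-words.
Section~\ref{sec:arith} borrows this idea. Their constructions guess words and
use unbounded extra space, and neither is available to a first-order formula on
a finite word. We rely instead on shortest representatives of the classes, and
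on a theorem of Karp to bound the space.

The language built in Section~\ref{sec:main} follows the counterexample
of~\cite{bilst} and uses the nested counters of Stockmeyer~\cite{stock}. In
Section~\ref{sec:slow}, we bound the information that crosses a cut of the
word. This is the approach of~\cite{cp,fp}, where the bound is a constant.

\section{Preliminaries}\label{sec:prelim}

\subsection{Generalities}
We let $[n]=\{0,\ldots,n-1\}$, and logarithms are in base~$2$. We set
$\exp_0(k)=k$ and $\exp_{h+1}(k)=2^{\exp_h(k)}$. For a finite or infinite word
$g$, we write $g[i,j)$ for $g_i\cdots g_{j-1}$. The letter $e$ is reserved for
padding. The \emph{content} of a word, or of an interval of its positions, is
what remains of it once the $e$'s are erased. Intervals may be empty, and
formulas handle them through their endpoints.

\begin{definition}
A nondecreasing function $f\colon\bbn\to\bbn$ is \emph{fast} if there is an $h$
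such that $n\le\exp_h(f(n))$ for infinitely many $n$. It is \emph{slow}
otherwise.
\end{definition}

\subsection{Logics and advice}
We follow the conventions of~\cite{cp}. A word of length $n$ is a structure
with universe $[n]$ and one unary predicate per letter. A \emph{numerical
predicate} has one interpretation for each length. It is \emph{unvaried} if
these interpretations are the restrictions of a single relation on $\bbn$. An
example is $\BIT(x,j)$, true if bit $j$ of $x$ is $1$. We write $\Mon$ for the
set of all monadic numerical predicates, varied or not.

Throughout, $\cL$ is $\FO$, $\MSO$, or an extension of $\FO$ by generalized
quantifiers, such as the modular or majority ones. The logic $\cL[\cN]$ may use
the numerical predicates in $\cN$. Beyond first-order constructs, all we need
from $\cL$ is that formulas, possibly with parameters, can be substituted for
letter predicates.

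We refer to the predicates in $\Mon$ as \emph{advice}. For each length
separately, advice can mark sets of positions and write words on tracks
parallel to the input, as long as the number of marks and tracks is fixed.

\subsection{Crane Beach Property and counting}
A language has the \emph{neutral letter} $e$ if membership depends only on the
content. A logic has the \emph{Crane Beach Property} if every neutral letter
language that it defines is regular. It has the \emph{strong} Crane Beach
Property if every such language can be defined with $\le$ as the only numerical
predicate.

Let $f(n)\le n$ be nondecreasing. A logic \emph{counts up to $f$} if it has a
formula $\phi(c)$ such that, for $w\in\{0,1\}^n$ and $c\in[n]$, we have
$w\models\phi(c)$ iff $c\le f(n)$ and $w$ has exactly $c$ ones. It counts
\emph{beyond a constant} if this holds for some unbounded $f$. We introduce a
weaker ability.

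\begin{definition}
Let $g$ be an infinite word over a finite alphabet $B$, with $e\notin B$. A
logic \emph{counts along $g$ up to $f$} if it has a formula $\chi(c)$ such
that, whenever $w\in(B\cup\{e\})^n$ has content $g[0,j)$ with $j\le f(n)$,
\[ w\models\chi(c)\quad\Leftrightarrow\quad c=j\enspace. \]
Nothing is required of $\chi$ on other words.
\end{definition}

A logic that counts up to $f$ thus counts along $1^\omega$ up to $f$.

\subsection{Known results}

\begin{fact}[see \cite{imm,dlm}]\label{f:log}
$\FO[\le,\BIT]$ and $\FO[\le,+,\times]$ define the same relations. For every
$d$, they count up to $\min(n,\lceil\log n\rceil^d)$.
\end{fact}

By relativization, this applies inside any definable linear order on which
$\BIT$ is definable.

\begin{fact}[Karp~\cite{karp}, see also \cite{sb}]\label{f:karp}
If $L$ is not regular, then for infinitely many $m$, every deterministic
automaton that agrees with $L$ on all words of length at most $m$ has more than
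$m/2$ states.
\end{fact}

\begin{fact}[\cite{bcst,bilst}]\label{f:reg}
Every regular neutral letter language of $\FO[\Arb]$ is in $\FO[\le]$.
\end{fact}

\begin{fact}[Beck~\cite{beck}, see also \cite{rs}]\label{f:beck}
There are $\beta\in\{0,1\}^\omega$ and $t_0$ such that, for all $t\ge t_0$ and
$p\ne p'$, if $\beta[p,p+t)=\beta[p',p'+t)$ then $|p-p'|>(3/2)^t$.
\end{fact}

\section{A nonregular language defines arithmetic}\label{sec:arith}

In this section, $L$ is a nonregular language over $B\cup\{e\}$ with neutral
letter $e\notin B$. Note that $L\cap B^*$ is not regular either. We let
$b=|B|+1$.

\subsection{Rulers}
For $u,v\in B^*$, write $u\sim_T v$ if $us\in L\Leftrightarrow vs\in L$ for all
$s\in B^{\le T}$.

\begin{definition}
A word of $B^*$ is \emph{$T$-reduced} if it is not $\sim_T$-equivalent to a
shorter word. A \emph{$T$-ruler} is a word whose prefixes are all $T$-reduced.
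A \emph{mirror $T$-ruler} is the reversal of a $T$-ruler for the reversal
of~$L$.
\end{definition}

Distinct prefixes of a $T$-ruler are inequivalent, and a $T$-ruler is also a
$T'$-ruler for all $T'\ge T$. For example, if $L$ asks for as many $0$'s as
$1$'s, then $0^k$ is a $k$-ruler. If $L$ asks that the content be a prefix of a
given cube-free word, then no ruler contains the fourth power of a letter.

\begin{lemma}\label{lem:ruler}
For infinitely many powers of two $k$, there are a $T$-ruler and a mirror
$T$-ruler of length $k$, where $T=\exp_3(k)$.
\end{lemma}
\begin{proof}
Suppose that no word of length $k$ is $m$-reduced. We build an automaton with
states $B^{<k}$, initial state $\varepsilon$, and accepting states
$B^{<k}\cap L$. From $u$, the letter $a$ leads to $ua$ if $|ua|<k$, and
otherwise to a fixed shorter word that is $\sim_m$-equivalent to $ua$. If
$|w'w''|\le m$ and $w'$ leads to $u$, then
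$uw''\in L\Leftrightarrow w'w''\in L$, by induction on $|w'|$. This automaton
thus agrees with $L$ on $B^{\le m}$, and it has at most $b^k$ states. If the
same supposition holds for the reversal of $L$, then reversing and
determinizing gives such an automaton with at most $2^{b^k}$ states.

Now take a large $m$ provided by Fact~\ref{f:karp} for $L\cap B^*$, and let $k$
be the greatest power of two with $2^{b^k}\le m/2$. Neither automaton can
exist, so both $L$ and its reversal have an $m$-reduced word of length~$k$.
Such a word $g$ is an $(m+k)$-ruler: if $g=uz$ and $u\sim_{m+k}v$ with
$|v|<|u|$, then $g\sim_m vz$, a contradiction. Finally, $k$ tends to infinity
with $m$, and $m+k<2^{b^{2k}+1}+k\le\exp_3(k)$ for large $k$.
\end{proof}

To each such $k$ we associate $T=\exp_3(k)$, $K=\exp_5(k)$, and the
concatenation $S$ of all the words of $B^{\le T}$. As $|S|\le Tb^T$, we have
$K\ge 2|S|+k$ for all but finitely many of these~$k$. We call the ones that
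satisfy this inequality \emph{scales}.

\subsection{From rulers to $\BIT$}
Suppose that $L$ is defined by a sentence of $\cL[\le,\Mon,\cN]$. Given two
intervals $I<J$, each on the input or on an advice track, we can then
\emph{query} whether the concatenation of their contents is in $L$. To do so,
we modify the letter predicates of the sentence so that it reads the chosen
tracks on $I$ and $J$, and reads $e$ elsewhere.

\begin{lemma}\label{lem:mod}
There are fixed formulas that, for every scale $k$ and every $n\ge K^2$, define
the following with suitable advice:
\begin{enumerate}
\item the relation $x\equiv y\pmod K$ on $[n]$;
\item the map $(i,r)\mapsto iK+r$ on $[K]\times[K]$;
\item the relation $\BIT$ on $[K^2]$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1: congruence modulo $k$.} The advice writes one copy of $S$ at each
end of the word. It also cuts $[n]$ into blocks of length $k$, starting from
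the left, and writes a $T$-ruler $g$ in every block, truncated in the last one.
Let $u_x=g[0,x\bmod k)$ be the word written in the block of $x$ before $x$. For
$x,y<n-|S|$, we have $x\equiv y\pmod k$ iff
\[ u_xs\in L\Leftrightarrow u_ys\in L
   \quad\text{for all factors $s$ of the last copy of $S$.} \]
Indeed, if $x\not\equiv y$ then $u_x\not\sim_T u_y$, and every word of
$B^{\le T}$ is a factor of $S$. The condition is expressed with two queries.

Symmetrically, we cut $[n]$ into blocks starting from the right, and use a
mirror ruler and the first copy of $S$. This defines the congruence for
$x,y\ge|S|$. The two regions cover $[n]$, and their intersection contains every
residue. Hence two positions are congruent iff some position of the
intersection is congruent to both.

\emph{Step 2: from modulo $M$ to modulo $2^M$.} Let $M$ be a power of two with
$2^M\le K$. Cut $[n]$ into blocks of length $M$ from the left, and write in the
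$i$-th block the number $i\bmod(2^M/M)$, using $M$ binary digits. Two positions
in complete blocks are congruent modulo $2^M$ iff they are congruent modulo $M$
and their blocks carry the same word. The latter is checked by comparing the
digits at positions that are congruent modulo~$M$.

A position $x$ of an incomplete last block is first replaced by $x-2^M$. This
is the position congruent to $x$ modulo $M$ in one particular complete block,
which the advice marks. Applying this step five times, starting with $M=k$,
proves item~1.

\emph{Step 3: tables.} The advice marks the multiples of $K$ and the
\emph{diagonal} positions $iK+i$, for $i<K$. Let $x=iK+r<K^2$. Then $r$ is the
position below $K$ congruent to $x$. Likewise, $i$ is the position below $K$
congruent to the diagonal position in the block of $x$. This proves item~2.

Consequently, one monadic predicate can store any binary relation on $[K]$. We
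store the relations ``bit $j$ of $r$ is $1$'' and ``bit $j$ of $iK$ is $1$.''
Since $K$ is a power of two and $K^2\le 2^K$, $\BIT(iK+r,j)$ holds iff $j<K$
and one of these two relations holds.
\end{proof}

Taking $n=K^2$ and using Fact~\ref{f:log}, we obtain:

\begin{theorem}\label{thm:arith}
Let $\cN$ be any set of numerical predicates. If $\cL[\le,\Mon,\cN]$ does not
have the Crane Beach Property, then it has two formulas that define $+$ and
$\times$ on $[n]$ for infinitely many $n$. In particular, it counts up to any
fixed power of $\log n$ on these lengths.
\end{theorem}

\section{Counting along a word characterizes the Crane Beach Property}
\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\cN$ be any set of numerical predicates. The logic $\cL[\le,\Mon,\cN]$
does not have the Crane Beach Property if and only if it counts along some
infinite word up to some fast function.
\end{theorem}

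\subsection{From a nonregular language to counting}
\begin{proof}[Proof of the ``only if'' direction]
We keep the notation of Section~\ref{sec:arith}. Let $k_1<k_2<\cdots$ be the
scales, let $K_i=\exp_5(k_i)$, and let $g^{(i)}$ be an $\exp_3(k_i)$-ruler of
length $k_i$. With $\#$ a new letter, set
\[ g=\#g^{(1)}\#g^{(2)}\cdots,\qquad m_i=|\#g^{(1)}\cdots\#g^{(i)}|\enspace. \]
The scales are distinct powers of two, so $m_i\le 3k_i<K_i$. Let $f(n)=m_i$ for
$K_i^2\le n<K_{i+1}^2$, and $f(n)=0$ for $n<K_1^2$. This function is fast,
since $K_i^2\le\exp_6(m_i)$.

For $n<K_1^2$, the advice tells the formula to answer $0$. Let then
$K_i^2\le n<K_{i+1}^2$, and let $k,T,K,S$ refer to the scale $k_i$. We use the
advice of Lemma~\ref{lem:mod}, which includes the two copies of $S$.

We first show how to compute $|u|$ when $u$ is the content of a given interval
of the input and is a $T$-ruler of length at most~$k$. Write $u=u'u''$, where
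$u''$ is the part lying in the last $K$ positions. Reduction modulo $K$ maps
these positions bijectively to $[K]$. As $k\le\log K$, Fact~\ref{f:log} gives
$|u''|$.

For $u'$, consider the factors $v$ of the first copy of $S$ such that
$vs\in L\Leftrightarrow u's\in L$ for all factors $s$ of the last copy. This
can be queried, since both $v$ and $u'$ lie before the last copy. The word $u'$
itself is such a factor. Every such factor satisfies $v\sim_T u'$, so none is
shorter than the $T$-reduced word $u'$. Hence $|u'|$ is the least length of
such a factor. Lengths of factors, and the sum $|u'|+|u''|$, are computed with
the arithmetic on $[K]$.

Suppose now that the input has content $g[0,j)$, with $j\le m_i$. If it
contains no $\#$, then $j=0$. Otherwise, let $u$ be the content after the last
$\#$. All of $g^{(1)},\ldots,g^{(i)}$ are $T$-rulers of length at most $k$, so
we can compute $|u|$. If there is a single $\#$, then $j=1+|u|$. If there are
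several, the content between the last two is some $g^{(t)}$, and we compute its
length $k_t$. A table stored in the advice maps $k_t$ to $m_t$, and
$j=m_t+1+|u|$.
\end{proof}

\subsection{From counting to a nonregular language}
A formula that counts along $g$ may behave arbitrarily on other contents. The
next lemma removes this difficulty.

\begin{lemma}\label{lem:check}
Suppose that $\cL[\le,\Mon,\cN]$ counts along $g$ up to $f$, with $f(n)<n$ for
$n\ge1$. Then it has a formula which, on every input of length $n$, holds of an
interval $I$ and a position $c$ iff $c\le f(n)$ and the content of $I$ is
$g[0,c)$.
\end{lemma}
\begin{proof}
Let $\chi$ count along $g\in B^\omega$, and let $\chi_J$ be $\chi$ applied to
the word that keeps only the letters of $B$ lying in the interval $J$. The
advice marks $f(n)$ and writes $g[0,f(n))$ at the start of the word. Consider
the following condition: for every nonneutral position $x\in I$, there is a
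$d<f(n)$ such that $\chi_{I\cap[0,x)}(d)$ holds and $x$ carries the letter
$g_d$.

If the content of $I$ before $x$ is $g[0,j)$ with $j\le f(n)$, then $d=j$ is
the only candidate. By induction along $I$, the condition therefore holds iff
the content of $I$ is a prefix of $g$ of length at most $f(n)$. In that case,
$\chi_I(c)$ gives this length.
\end{proof}

\begin{proof}[Proof of the ``if'' direction]
Let the logic count along $g$ up to a fast $f$. Replacing $f(n)$ by
$\min(f(n),n-1)$ for $n\geq 1$ keeps it fast, so Lemma~\ref{lem:check} applies.
Pick $h\ge1$ such that
\[ \cK=\{f(n)\mid n\le\exp_h(f(n))\}\setminus\{0\} \]
is infinite. Since $f$ is nondecreasing,
\begin{equation}\label{eq:room}
k\in\cK\text{ and }n\ge\exp_h(k)\quad\Rightarrow\quad k\le f(n)\enspace.
\end{equation}

Given $k\ge1$, we define a \emph{numeral} $\num{j}_i$ of level $i\le h+1$ for
each $j<\exp_i(k)$. At level $0$, we let $\num{j}_0=g[0,j)$. With
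$N=\exp_i(k)$, we let
\[ \num{j}_{i+1}=\num{0}_i\,d_0\,\num{1}_i\,d_1\cdots\num{N-1}_i\,d_{N-1}
   \enspace, \]
where $d_t$ is bit $t$ of $j$, written with two new letters $0_{i+1}$ and
$1_{i+1}$. We call $\num{t}_i$ the \emph{address} of the digit $d_t$.

Let $L$ be the set of words whose content is $\num{0}_{h+1}$ for some
$k\in\cK$. This content has length at least $\exp_h(k)\ge2^k$. The lengths of
the $e$-free words of $L$ thus form an infinite set of density zero, and $L$ is
not regular.

Take a position $k\le f(n)$ as a parameter. By induction on~$i$, we express
that an interval contains a numeral of level $i$, that this numeral is the
least or the greatest one, and that two numerals have equal or consecutive
values. Level $0$ is given by Lemma~\ref{lem:check}. At level $i+1$:
\begin{itemize}
\item An interval contains a numeral iff its content ends with a digit of level
$i+1$, and the stretches terminated by these digits are numerals of level $i$
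that run consecutively from the least to the greatest.
\item A numeral is the least (resp.\ greatest) iff all its digits of level
$i+1$ are $0_{i+1}$ (resp.\ $1_{i+1}$).
\item Two numerals are equal iff their digits with equal addresses agree.
\item A numeral is followed by another iff there is an address where their
digits are $0$ and $1$ respectively, all the earlier digits are $1$ and $0$
respectively, and the digits at each later address agree.
\end{itemize}

Finally, the advice marks the elements of $\cK$ that are at most $f(n)$. Our
sentence states that, for some marked $k$, the whole input contains the least
numeral of level $h+1$. It accepts only words of $L$. Conversely, a word of $L$
with parameter $k$ has length at least $\exp_h(k)$, so $k$ is marked
by~\eqref{eq:room} and the word is accepted.
\end{proof}

With set quantifiers, the word $g$ is no longer needed.

\begin{corollary}\label{cor:mso}
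$\MSO[\le,\Mon,\cN]$ has the Crane Beach Property if and only if it does not
count up to any fast function.
\end{corollary}
\begin{proof}
Counting is a case of counting along a word. Conversely, suppose that the logic
counts along $g$ up to a fast $f$, with $f(n)<n$ as above. To count up to $f$,
guess a letter for each position carrying a $1$, and check with
Lemma~\ref{lem:check} that these letters spell $g[0,c)$. We conclude by
Theorem~\ref{thm:main}.
\end{proof}

\section{A logic can count and have the Crane Beach Property}\label{sec:slow}

\begin{theorem}\label{thm:slow}
For every slow function $f(n)\le n$, there is a finite set $\cN$ of unvaried
predicates such that $\FO[\le,\cN]$ counts up to $f$ and $\FO[\le,\Mon,\cN]$
has the strong Crane Beach Property.
\end{theorem}
\begin{proof}
The idea is to provide full arithmetic on each side of a cut, and to let only
very small numbers cross it. For $x\ge1$, let $\hi(x)=2^{\lfloor\log x\rfloor}$
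and $\off(x)=x-\hi(x)$. The set $\cN$ consists of the predicate for the powers
of two and of the following predicates, which are false when $\hi$ is
undefined:
\begin{itemize}
\item $\mathrm{Low}(t,x,j)$: $x,j<\hi(t)$ and $\BIT(x,j)$;
\item $\mathrm{Loc}(x,y)$: $\hi(x)=\hi(y)$ and $\BIT(\off(x),\off(y))$;
\item $\mathrm{Link}(x,c)$: $c=\off(x)$ and $c<2^{f(2\hi(x))}$;
\item $\mathrm{Max}(t,c)$: $c\le f(t+1)$.
\end{itemize}

\emph{The logic counts.} Finitely many lengths can be treated in $\FO[\le]$, so
let $n$ be large. Let $p=\hi(n-1)$ and $F=f(2p)\ge f(n)$. As $f$ is slow,
$F\le\log p$. The relation $\mathrm{Low}(p,\cdot,\cdot)$ is $\BIT$ on the left
part $[0,p)$. By Fact~\ref{f:log}, we can count up to $F$ ones there.

The right part $[p,n)$ has size $s=n-p\le p$. If all its positions have a
$\mathrm{Link}$, we use this predicate to copy it into the left part, and we
count its ones there. Otherwise $s>2^F$. We then count up to $F$ ones inside
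the right part, where $\mathrm{Loc}$ plays the role of $\BIT$, and send the
result to the left with $\mathrm{Link}$. In both cases we add the two counts in
the left part, and check that their sum $c$ satisfies $\mathrm{Max}(n-1,c)$.

\emph{Little information crosses the cut.} Consider words of length $2p$, with
$p$ a power of two, and let $F=f(2p)$. Take a formula $\psi$ of
$\FO[\le,\Mon,\cN]$, and split its free variables into left and right ones. The
truth values of $\psi$ form a matrix. A row is indexed by the left half of the
word and values in $[0,p)$ for the left variables. A column is indexed by the
right half and values in $[p,2p)$ for the right variables. Let $\rho(\psi)$ be
the greatest number of distinct rows over all splits. We claim that
\begin{equation}\label{eq:rows}
\rho(\psi)\le\exp_h(F)\quad\text{for some $h$ depending only on $\psi$.}
\end{equation}

An atom whose variables are all on one side has at most two distinct rows. For
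atoms with variables on both sides:
\begin{itemize}
\item The order is constant, and $\mathrm{Loc}$ is false.
\item $\mathrm{Low}(t,x,j)$ is false unless $t$ is right and $x,j$ are left. In
that case it does not depend on $t$.
\item $\mathrm{Link}(x,c)$ is false unless $x$ is right and $c<2^F$.
\item The row of $\mathrm{Max}(t,c)$ is determined by $f(t+1)\le F$ if $t$ is
left, and by $\min(c,F+1)$ if $c$ is left.
\end{itemize}
Thus atoms have at most $2^F+2$ distinct rows. Negation preserves $\rho$, and
$\rho(\psi\wedge\psi')\le\rho(\psi)\rho(\psi')$. A row of $\exists x\,\psi$ is
determined by the row of $\psi$ with $x$ as a right variable, together with the
set of rows of $\psi$ obtained when $x$ ranges over the left half. Hence
$\rho(\exists x\,\psi)\le\rho(\psi)2^{\rho(\psi)}$, and \eqref{eq:rows} follows
by induction.

\emph{Conclusion.} Suppose that a sentence $\phi$ defines a nonregular neutral
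letter language. Take $k$ as in Lemma~\ref{lem:ruler}, and let $p=\exp_3(k)$.
The $k+1$ prefixes of a $p$-ruler of length $k$, padded with $e$'s to length
$p$, give distinct rows of $\phi$. By~\eqref{eq:rows},
$k+1\le\exp_h(f(2p))$, and so
\[ 2p\le\exp_3(k+1)\le\exp_{h+3}(f(2p))\enspace. \]
This holds for infinitely many $p$, although $f$ is slow. All the neutral
letter languages of the logic are therefore regular, and they are in $\FO[\le]$
by Fact~\ref{f:reg}.
\end{proof}

Together with Theorem~\ref{thm:main}, this locates the threshold exactly.

\begin{corollary}\label{cor:threshold}
Let $f(n)\le n$ be nondecreasing. All the logics $\FO[\le,\Mon,\cN]$ that count
up to $f$ lack the Crane Beach Property if and only if $f$ is fast.
\end{corollary}

\begin{remark}
For $f=\log^*$, the logic of Theorem~\ref{thm:slow} counts beyond a constant.
By Corollary~\ref{cor:threshold}, it does not count up to $\log n$, nor up to
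any iterated logarithm. This answers the question raised
in~\cite[Section~VII]{cp}.
\end{remark}

\section{The Crane Beach Property can fail without counting}\label{sec:cube}

\begin{theorem}\label{thm:cube}
There is a finite set $\cN$ of unvaried predicates such that $\FO[\le,\cN]$
defines a nonregular neutral letter language and does not count beyond a
constant.
\end{theorem}

Take $\beta$ and $t_0$ from Fact~\ref{f:beck}. The language is
\[ L_\beta=\{w\in\{0,1,e\}^*\mid
   \text{the content of $w$ is a prefix of $\beta$}\}\enspace. \]
If it were regular, $\beta$ would be ultimately periodic, contradicting
Fact~\ref{f:beck}.

We place in $\bbn$ a sequence of intervals, the \emph{cubes}, within which only
very small sets can be counted. This is enough to recognize long factors of
$\beta$, because a short window of such a factor determines where in the factor
it lies.

\subsection{The predicates}
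Let $D(t)=\lfloor(3/2)^t\rfloor$. Fix $k_0\ge\max(t_0,2)$ such that $D(k)>k$
and $D(D(k))\ge2^{k^3}$ for all $k\ge k_0$. We cut $\bbn$ into consecutive
intervals
\[ G_{k_0},\;C_{k_0},\;G_{k_0+1},\;C_{k_0+1},\;\ldots \]
with $|C_k|=2^{k^3}$ and $|G_k|=|C_k|+1$. The union $G$ of the $G_k$ is the
\emph{ground}. The cube $C_k$ is identified with $[2^{k^2}]^k$, listed by
increasing greatest coordinate, with ties broken lexicographically. We write
$x(a)$ for coordinate $a$ of a point $x$.

At length $n\ge1$, let $R=2|G\cap[n]|$, so that $R>n$. A \emph{number} is an
integer $a<R$. It is represented by the element of $G$ of rank
$\lfloor a/2\rfloor$, together with the bit $a\bmod2$, which formulas handle by
case distinction. Any fixed relation on $\bbn$, applied to numbers, is then
given by finitely many unvaried predicates whose tuples lie entirely in $G$. We
call these \emph{ground predicates}. They provide $\BIT$, the function $D$, and
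the letters of $\beta$. They also convert a ground position $x$ into the number
$x$. From the last position of $G_k$, they give the numbers $k$ and $|C_k|$,
and the number $\min C_k$.

The set $\cN$ consists of $G$, the finitely many ground predicates used below,
and the relation
\[ \mathrm{Cmp}(x,y,a,b)\quad\Leftrightarrow\quad x(a)\le y(b)\enspace, \]
where $x,y$ lie in the same cube $C_k$ and $a,b<k$ are numbers. It is false on
all other arguments, and it is stored as four predicates, one for each value of
the bits of $a$ and $b$.

\subsection{Recognizing factors of $\beta$}
A \emph{test of range $r$} on an interval $Z$ is a formula that takes an
interval $I\subseteq Z$ and numbers $p,j$, with $j\le r$ and $p+j<R$, and holds
iff the content of $I$ is $\beta[p,p+j)$.

Suppose that we can express $|Y|=c$ for definable $Y\subseteq Z$ and $c\le r$.
We then have a test of range $r$: it checks that $I$ has $j$ nonneutral
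positions, and that the one preceded by $d$ others carries $\beta_{p+d}$.

\begin{lemma}\label{lem:amp}
Let $t\ge t_0$ be a number. A test of range $t$ yields a test of range $D(t)$,
by a first-order construction that has $t$ as a parameter.
\end{lemma}
\begin{proof}
Let $t<j\le D(t)$. For a nonneutral position $x\in I$ and $d\le j-t$, write
$x\mapsto d$ if some subinterval of $I$ starting at $x$ has content
$\beta[p+d,p+d+t)$. The new test requires that:
\begin{enumerate}
\item $I$ has a first nonneutral position $x$, and $x\mapsto0$;
\item if $x\mapsto d$ and $d<j-t$, then $I$ has a next nonneutral position
$x'$, and $x'\mapsto d+1$;
\item if $x\mapsto j-t$, then the part of $I$ from $x$ on has content
$\beta[p+j-t,p+j)$.
\end{enumerate}
All three are expressible with the test of range $t$.

Let $x_0,x_1,\ldots$ be the nonneutral positions of $I$. If the conditions
hold, then $x_d\mapsto d$ for all $d\le j-t$, so $x_d$ carries $\beta_{p+d}$.
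With the third condition, the content of $I$ is $\beta[p,p+j)$.

Conversely, suppose that this is the content of $I$. If $x_a\mapsto d$, then
$\beta$ has equal factors of length $t$ at $p+a$ and $p+d$, while
$|a-d|<j\le(3/2)^t$. By Fact~\ref{f:beck}, $a=d$. So $x_a\mapsto d$ holds
exactly when $a=d\le j-t$, and the three conditions follow.
\end{proof}

\begin{lemma}\label{lem:cubetest}
A single formula of $\FO[\le,\cN]$ is a test of range $|C_k|$ on
$Z=C_k\cap[n]$, for all $k$ and $n$ such that $Z\ne\emptyset$.
\end{lemma}
\begin{proof}
For $x,y\in Z$, let $\sigma_y(x)<2^{k^2}$ be the number whose bit $ak+b$ is $1$
iff $x(a)\le y(b)$. It is definable from $\mathrm{Cmp}$, since
$2^{k^2}<|G_k|<R$.

We claim that for every $Y\subseteq Z$ with $|Y|\le k$, some $\sigma_y$ with
$y\in Z$ is injective on $Y$. We may assume $|Y|\ge2$. Let $\mu\geq 1$ be the
greatest coordinate occurring in $Z$. By the way the cube is listed,
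$[\mu]^k\subseteq Z$. We separate the points of $Y$ with comparisons of the
form $x(a)\le v$. As long as two points are not separated, we pick a coordinate
$a$ on which they differ, and let $v<\mu$ be the smaller of their two values.
Each comparison increases the number of classes, so fewer than $k$ are needed.
Any $y\in[\mu]^k$ that has all these values $v$ among its coordinates proves
the claim.

For $c\le k$, we thus have $|Y|=c$ iff some $\sigma_y$ is injective on $Y$ and
$|\sigma_y(Y)|=c$. As $k\le\log R$, Fact~\ref{f:log}, applied on the numbers,
expresses this. We obtain a test of range $k$. Two applications of
Lemma~\ref{lem:amp} raise the range to $D(D(k))\ge|C_k|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cube}}
\begin{proof}[The logic defines $L_\beta$]
We may assume that the length $n$ of the input $w$ is large. The sentence first
checks, with Lemma~\ref{lem:cubetest}, that the content of each nonempty
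$Z=C_k\cap[n]$ is of the form $\beta[p,p+j)$ with $p+j<R$. Every word of
$L_\beta$ passes this check, as $n<R$.

Suppose that $w$ passes. For $x\in Z$, the number $r(x)$ of nonneutral
positions of $Z$ before $x$ is then definable. It is the unique $r\le|C_k|$
such that $Z\cap[0,x)$ has content $\beta[p,p+r)$ for some $p$. Map each
nonneutral position $x\in Z$ to the number $\min Z+r(x)$, and each nonneutral
ground position $x$ to the number $x$. This map is definable and strictly
increasing. Moving the letters along it, and writing $e$ on the other numbers,
defines a word $w'$ of length $R$ with the same content as $w$.

The positions of $w'$ are numbers, so Fact~\ref{f:log} provides a test of range
$t=\lceil\log R\rceil^2$ on $w'$. Lemma~\ref{lem:amp} raises its range to
$D(t)\ge R$. The sentence accepts iff the content of $w'$ is $\beta[0,j)$ for
some number $j$.
\end{proof}

\begin{proof}[The logic does not count]
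Let $\phi(c)$ have quantifier rank $q$ and count up to $f$. Take
$k\ge\max(k_0,q+2)$, and set $P=2^{k^2}$ and $r=P/2$. Consider any
$n>\max C_k$. Let $w_j\in\{0,1\}^n$ have its ones exactly at the points
$(a,\ldots,a)\in C_k$ with $a<j$. We show that
\begin{equation}\label{eq:ef}
w_r\models\phi(r)\quad\Leftrightarrow\quad w_{r+1}\models\phi(r)\enspace.
\end{equation}

Let $U_j$ be the linear order $[P]$ in which the first $j$ elements are
colored. Both $U_r$ and $U_{r+1}$ consist of a colored chain followed by an
uncolored one, each of length at least $P/2-1\ge2^{qk}$. Duplicator thus wins
the Ehrenfeucht--Fra\"iss\'e game with $qk$ rounds on $U_r$ and $U_{r+1}$ (see,
e.g., \cite[Chapter~3]{libkin}).

In the game with $q$ rounds on $w_r$ and $w_{r+1}$, she copies every move made
outside $C_k$. This agrees with the initial pebble on position $r$, which lies
before $C_k$ because $r<|G_k|$. She treats a move inside $C_k$ as $k$ moves in
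the game on $U_r$ and $U_{r+1}$, one for each coordinate.

This strategy is winning. Between points of $C_k$, both the order and
$\mathrm{Cmp}$ depend only on the relative order of the coordinates. A point
carries a $1$ iff its coordinates are equal and colored. The predicate $G$ and
the ground predicates are false on any tuple that meets $C_k$. Lastly, $C_k$ is
an interval, so all its points compare in the same way with the positions
outside it. This proves~\eqref{eq:ef}.

Now $w_{r+1}\not\models\phi(r)$, since $w_{r+1}$ has $r+1$ ones. Hence
$w_r\not\models\phi(r)$, which means that $f(n)<r$. As $r$ does not depend on
$n$, the function $f$ is bounded.
\end{proof}

\begin{remark}
Equivalence~\eqref{eq:ef} holds for all large $n$. The logic $\FO[\le,\cN]$
therefore cannot count up to $\log n$ even on infinitely many lengths. This
shows that the monadic predicates cannot be removed from
Theorem~\ref{thm:arith}.
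\end{remark}

\section{Conclusion}
Neither implication of the counting conjecture holds. With monadic predicates,
the Crane Beach Property is nevertheless decided by a form of counting: one
must allow the counted positions to be labeled, and ask for a fast bound. We
leave the following questions open.
\begin{itemize}
\item Suppose that $\FO[\le,\Mon,\cN]$ lacks the Crane Beach Property. We
showed that it counts along a word on all lengths, and that it counts in the
ordinary sense on infinitely many lengths. We do not know whether it must count
in the ordinary sense on all lengths, as happens for $\MSO$. A positive answer
would have to look inside the formula defining the language, which our proof
only queries.
\item Is there a characterization of the same kind without $\Mon$? It cannot be
derived by simply adding these predicates. Indeed, $\FO[\le,+]$ has the Crane
Beach Property, while $\FO[\le,+,\Mon]$ does not~\cite{bilst}.
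\item By Theorem~\ref{thm:arith}, a logic with modular quantifiers and monadic
predicates either has the Crane Beach Property or captures uniform
$\mathrm{ACC}^0$ on infinitely many lengths. Can lower bounds for logics of the
second kind be proved by concentrating on the other lengths?
\end{itemize}

\end{document}
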